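\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathbb{H}^d}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\bar{tr}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\psdle}{\preccurlyeq}
\newcommand{\norm}[1]{\lVert #1\rVert}
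\newcommand{\fnorm}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\mA}{\bm A}\newcommand{\mB}{\bm B}\newcommand{\mF}{\bm F}
\newcommand{\mH}{\bm H}\newcommand{\mM}{\bm M}\newcommand{\mP}{\bm P}
\newcommand{\mQ}{\bm Q}\newcommand{\mR}{\bm R}\newcommand{\mS}{\bm S}
\newcommand{\mV}{\bm V}\newcommand{\mW}{\bm W}\newcommand{\mX}{\bm X}
\newcommand{\mZ}{\bm Z}
\newcommand{\mrho}{\bm\rho}\newcommand{\mpsi}{\bm\psi}
\newcommand{\mPsi}{\bm\Psi}\newcommand{\mPhi}{\bm\Phi}
\newcommand{\mdel}{\bm\delta}\newcommand{\mzeta}{\bm\zeta}
\newcommand{\vphi}{\bm\varphi}

\title{Second-Order Efron--Stein Inequalities\\ for Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix Efron--Stein inequality of Paulin, Mackey, and Tropp bounds the moment of order $2p$ of a matrix-valued function of independent random variables in terms of a variance proxy, at the price of a factor $\sqrt p$. This paper moves that factor onto a second proxy, which never needs to be larger and is often far smaller. The new inequality needs no assumption on the variables or on the size of the increments, both of its terms have optimal order, and it remains valid down to first moments. The proofs rest on an orthogonal expansion of the resampling noise.
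\end{abstract}

\section{Introduction}

Let $\mX$ be a centered $d\times d$ Hermitian matrix that is a function of independent random variables. Paulin, Mackey, and Tropp~\cite[Thm.~4.2]{PMT} proved that
\begin{equation}\label{eq:pmt}
\big(\E\norm{\mX}_{2p}^{2p}\big)^{1/(2p)}\le\sqrt{2(2p-1)}\,\big(\E\norm{\mV}_p^p\big)^{1/(2p)}
\quad\text{for $p=1,2,3,\dots$.}
\end{equation}
The norms are Schatten norms, and the variance proxy $\mV$ records the mean squared change in $\mX$ when the variables are resampled one at a time. To reach the spectral norm, one takes $p\approx\log d$, which costs a factor $\sqrt{\log d}$. This factor is necessary for diagonal matrices, but it is spurious for a Wigner matrix. No bound in terms of $\mV$ alone can tell these cases apart.

For linear models, the remedy is known. Following work of Tropp~\cite{Tro18}, Bandeira, Boedihardjo, and van Handel~\cite{BBvH} showed that a centered Gaussian matrix satisfies
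\begin{equation}\label{eq:bbvh}
\E\norm{\mX}\le C\big(\norm{\E\mX^2}^{1/2}+(\log d)^{3/2}\,v\big),
\end{equation}
where $v^2$ is the norm of the covariance matrix of the entries. The logarithm multiplies only the second parameter, which is small for many noncommutative models.

This paper shows that the same phenomenon holds for \emph{every} function of independent random variables. We introduce a second random matrix $\mW$, called a crossing proxy, and we prove that
\begin{equation}\label{eq:intro1}
\big(\E\norm{\mX}_{2p}^{2p}\big)^{1/(2p)}\le 2^{1/p}\Big[4\big(\E\norm{\mV}_p^p\big)^{1/(2p)}+12\sqrt p\,\big(\E\norm{\mW}_p^p\big)^{1/(2p)}\Big]
\end{equation}
for every real $p\ge1$. The choice $\mW=\mV$ is always admissible, and it returns~\eqref{eq:pmt} up to an absolute constant. The choice $\mW=v^2\Id$ is also admissible, where $v$ is the Efron--Stein analog of the parameter in~\eqref{eq:bbvh}. Furthermore, high moments of the proxies are not needed to control the spectral norm:
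\begin{equation}\label{eq:intro2}
\E\norm{\mX}\le C\Big(\E\norm{\mV}^{1/2}+\sqrt{\log(\e d)}\;\E\norm{\mW}^{1/2}\Big).
\end{equation}
The precise statements are Theorems~\ref{thm:poly}, \ref{thm:exp}, and~\ref{thm:first}. As illustrations, we derive a bounded difference inequality whose leading term is free of the dimension (Corollary~\ref{cor:bdd}) and a bound for sparse kernel matrices (Theorem~\ref{thm:kernel}).

Both terms in~\eqref{eq:intro1} and~\eqref{eq:intro2} have the optimal order, and the inequality fails for moments of order less than one. The semicircle law suggests that the best constant in front of the variance term should be $2$. We show that this guess is false: the constant lies between $2.04$ and $3.23$. We do not determine its value.

\begin{rem}[Prior Work]
The scalar moment inequalities are due to Boucheron et al.~\cite{BBLM}. Huang and Tropp~\cite{HT} obtained bounds like~\eqref{eq:pmt} from Markov semigroups, and Gao et al.~\cite{GJXZ} derived them for all real exponents from a noncommutative modified logarithmic Sobolev inequality. These results keep the factor $\sqrt p$ on the variance.

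The estimate~\eqref{eq:bbvh} has been extended to independent sums~\cite{BrvH}, with extra terms for the size of the summands, and to polynomial chaos~\cite{BLNvH}, with logarithmic factors that grow with the degree. The recent paper~\cite{BKNPW} takes up the problem of sharpening the logarithms in~\eqref{eq:bbvh} by means of operators on Fock spaces. Lemma~\ref{lem:creation} below is also a Fock space estimate, and we claim no novelty for Gaussian series. For smooth functions of Gaussian variables, the Maurey--Pisier inequality~\cite{Pis} reduces the nonlinear problem to the linear one. We are not aware of any earlier bound of this kind for general functions of independent variables. See~\cite[Sec.~6.5]{Tro26} for further references.
\end{rem}

\subsection{Technical Approach}

We pair $\mX$ with a positive-definite test function and let the test function evolve under resampling. This type of duality argument also appears in~\cite{GJXZ}. Following Ivanisvili, van Handel, and Volberg~\cite{IvHV}, we freeze the point at which the increments of $\mX$ are evaluated, so that the only remaining randomness is the resampling noise.

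The usual linearization would now produce an independent sum whose high moments are not controlled by conditional variances. Instead, we expand a \emph{square root} of the test function in an orthonormal basis for the noise. The increments then act as a creation operator plus a diagonal operator, and both are bounded by $\mV$ and $\mW$ alone. The coefficient of $\mW$ is a Dirichlet form of the square root, which we control by spending a small part of the evolution on smoothing. The first moment bound~\eqref{eq:intro2} requires an additional truncation argument, because this coefficient is not bounded pointwise.

\section{Notation and Background from Matrix Analysis}

The space of $d\times d$ Hermitian matrices is $\Sym$, the semidefinite order is $\psdle$, and $\ntr:=d^{-1}\tr$. We write $\norm{\cdot}$ for the spectral norm (and the Euclidean norm of a vector), $\norm{\cdot}_q$ for the Schatten $q$-norm, and $\fnorm{\cdot}$ for the norm of the inner product $\ip{\mA}{\mB}:=\tr[\mA^*\mB]$. For a scalar random variable, $\norm{f}_{L^r}:=(\E|f|^r)^{1/r}$. The conjugate exponent of $q$ is $q'$. The letter $C$ denotes an absolute constant that may change from line to line.

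Scalar functions act on Hermitian matrices through the spectral theorem. If $f$ is increasing, convex, or concave, then so is $\tr f$. If $\mP,\mQ\in\Sym$ have orthonormal eigenpairs $(x_i,\bm u_i)$ and $(y_l,\bm v_l)$, then
\begin{equation}\label{eq:klein}
\tr[f(\mP)g(\mQ)]=\sum\nolimits_{i,l}|\ip{\bm u_i}{\bm v_l}|^2f(x_i)g(y_l).
\end{equation}
For $q\ge2$, we have $\frac12(\norm{\mA+\mB}_q^2+\norm{\mA-\mB}_q^2)\le\norm{\mA}_q^2+(q-1)\norm{\mB}_q^2$ by~\cite[Thm.~1]{BCL}. Symmetrization and induction show that independent centered random matrices $\mzeta_j$ satisfy
\begin{equation}\label{eq:type2}
\E\Big\|\sum\nolimits_j\mzeta_j\Big\|_q^2\le4q\sum\nolimits_j\E\norm{\mzeta_j}_q^2 .
\end{equation}

\section{Second-Order Matrix Efron--Stein Inequalities}

\subsection{Setup}\label{sec:setup}

Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, where $Z_j$ has law $\mu_j$ on a Polish space $\cZ_j$, and let $\cZ:=\prod_j\cZ_j$. Fix a measurable function $\mH:\cZ\to\Sym$ with $\E\norm{\mH(Z)}<\infty$, and set
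\[
\mX:=\mH(Z)-\E\mH(Z).
\]
A \emph{move} is a pair $a=(j,y)$ with $y\in\cZ_j$. It sends $z\in\cZ$ to the point $z^a$ obtained by overwriting $z_j$ with $y$. The increment of a function is $D_aF(z):=F(z^a)-F(z)$. We equip the set $\Omega$ of moves with the measure
\[
\int g(a)\dd a:=\sum\nolimits_{j=1}^n\int g(j,y)\,\mu_j(\mathrm dy).
\]
In this notation, the \emph{variance proxy} of~\cite{PMT} is
\[
\mV:=\frac12\int\big(D_a\mH(Z)\big)^2\dd a .
\]
We assume that $\mV$ is finite almost surely. The second proxy measures what is left of the variance when two increments are multiplied in the wrong order.

\begin{defn}[Crossing Proxy]
Let $(\mA_a)_{a\in\Omega}$ be a square-integrable family in $\Sym$. Its \emph{variance} is $\frac12\int\mA_a^2\dd a$. A positive-semidefinite matrix $\mW$ is a \emph{crossing bound} for the family if
\begin{equation}\label{eq:cross}
\frac12\iint\ip{\mA_a\vphi_b}{\mA_b\vphi_a}\dd a\dd b\le\int\ip{\vphi_a}{\mW\vphi_a}\dd a
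\quad\text{for all $\vphi\in L^2(\Omega;\C^d)$.}
\end{equation}
(The left-hand side is real by symmetry.) A \emph{crossing proxy} for $\mX$ is a random matrix $\mW=\mW(Z)$ that is almost surely a crossing bound for $(D_a\mH(Z))_{a\in\Omega}$.
\end{defn}

Two crossing proxies are always available.

\begin{lemma}[Properties of Crossing Bounds]\label{lem:cross}
Let $(\mA_a)$ be a family with variance $\mV$.
\begin{enumerate}
\item[(a)] The matrix $\mV$ is a crossing bound.
\item[(b)] The matrix $v^2\Id$ is a crossing bound, where
\[
v^2:=\sup\Big\{\frac12\int|\tr[\mM\mA_a]|^2\dd a:\ \mM\in\C^{d\times d},\ \fnorm{\mM}\le1\Big\}.
\]
\item[(c)] If $\mW$ is a crossing bound and $c\in L^2(\Omega;\R)$, then $(\int c_a\mA_a\dd a)^2\psdle2(\int c_a^2\dd a)\,\mW$.
\item[(d)] If $\mW$ is a crossing bound and $0\le\theta_a\le\eta$, then $\eta^2\mW$ is a crossing bound for $(\theta_a\mA_a)$.
\end{enumerate}
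\end{lemma}

\noindent
See Appendix~\ref{app:cross} for the proof. For a symmetric matrix with independent random signs off the diagonal, $\mV=(d-1)\Id$ whereas $v^2=2$. The general definition is more flexible than either (a) or (b). For instance, $\mW\otimes\Id_k$ is a crossing proxy for $\mX\otimes\Id_k$, although $v^2$ grows by a factor of $k$.

From now on, $\mW$ denotes an arbitrary crossing proxy.

\subsection{The Polynomial Inequality}

\begin{thm}[Second-Order Polynomial Efron--Stein]\label{thm:poly}
Adopt the setup of Section~\ref{sec:setup}. For every real $p\ge1$ and every $\eps>0$,
\[
\big(\E\norm{\mX}_{2p}^{2p}\big)^{1/(2p)}\le2^{1/p}(1+\eps)\bigg[c_0\big(\E\norm{\mV}_p^p\big)^{1/(2p)}+\frac92\sqrt{\frac p\eps}\,\big(\E\norm{\mW}_p^p\big)^{1/(2p)}\bigg],
\]
where $c_0:=2\sqrt2\,(\pi-2)<3.23$. The choice $\eps=2/9$ gives~\eqref{eq:intro1}.
\end{thm}

\noindent
We prove this result in Section~\ref{sec:poly}. It improves the order of~\eqref{eq:pmt} whenever $p$ is large and $\mW$ is small compared with $\mV$. If nothing better than $\mW=\mV$ is available, then~\eqref{eq:pmt} has the smaller numerical constant.

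\subsection{The Exponential Inequality}

\begin{thm}[Second-Order Exponential Efron--Stein]\label{thm:exp}
Adopt the setup of Section~\ref{sec:setup}. For every $\theta\in\R$,
\[
\log\E\ntr\e^{\theta\mX}\le\log\E\ntr\cosh\big(16\,\theta\,\mV^{1/2}\big)+\log\E\ntr\e^{(48\theta)^2\mW}.
\]
\end{thm}

\noindent
This result is also proved in Section~\ref{sec:poly}. With $\mW=\mV$, the bound $\cosh x\le\e^{x^2/2}$ and Jensen's inequality recover~\cite[Thm.~4.3]{PMT} up to constants. In general, the variance enters only through $\theta\mV^{1/2}$, and the subgaussian term involves $\mW$ alone.

\subsection{The First Moment Inequality}

The third result separates the order of the moment from the order of the Schatten norm. Apart from the values of the constants, it contains Theorem~\ref{thm:poly}.

\begin{thm}[Efron--Stein from First Moments]\label{thm:first}
Adopt the setup of Section~\ref{sec:setup}. For all real $q\ge1$ and $r\ge1$,
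\[
\big(\E\norm{\mX}_q^r\big)^{1/r}\le C\Big[\E\norm{\mV^{1/2}}_q+\sqrt q\,\E\norm{\mW^{1/2}}_q+\sqrt r\,\big(\E\norm{\mW^{1/2}}_q^r\big)^{1/r}\Big].
\]
The choices $r=1$ and $q=\log(\e d)$ give~\eqref{eq:intro2}.
\end{thm}

\noindent
Section~\ref{sec:first} contains the proof. All three theorems extend to rectangular matrices through the Hermitian dilation, as in~\cite[Sec.~4.4]{PMT}.

\section{Example: Matrix Bounded Differences}

When $\mV\psdle\sigma^2\Id$, the result~\cite[Cor.~5.1]{PMT} gives $\E\lambda_{\max}(\mX)\le2\sigma\sqrt{\log d}$. A uniform crossing bound takes the dimension off $\sigma$.

\begin{cor}[Second-Order Bounded Differences]\label{cor:bdd}
Suppose that $\mV\psdle\sigma^2\Id$ almost surely and that $w^2\Id$ is a crossing proxy, for constants $\sigma,w>0$. For all $t\ge0$,
\[
\mathbb P\{\norm{\mX}\ge5\sigma+t\}\le4d\,\e^{-t^2/(505w^2)}.
\]
In addition,
\[
\E\norm{\mX}\le5\sigma+23\,w\sqrt{\log(4d)}.
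\]
\end{cor}

\begin{proof}
By~\eqref{eq:intro1}, we have $(\E\norm{\mX}^{2p})^{1/(2p)}\le(4d)^{1/(2p)}(4\sigma+12w\sqrt p)$. Take $p=\frac94\log(4d)$ to bound the expectation. Markov's inequality gives $\mathbb P\{\norm{\mX}\ge5\sigma+15w\sqrt p\}\le4d\,(4/5)^{2p}$ for $p\ge1$, and this bound is trivial for $0\le p<1$. Take $p=(t/(15w))^2$.
\end{proof}

\section{Application: Sparse Kernel Matrices}

Consider a sample covariance matrix that is passed through an entrywise nonlinearity and then masked by a graph. Its entries are dependent, and it need not be a sum or a polynomial in the data. For the dense case, see~\cite{FM}.

\begin{thm}[Concentration of Sparse Kernel Matrices]\label{thm:kernel}
Let $\mZ\in[-1,1]^{d\times m}$ have independent centered entries and rows $\bm z_1,\dots,\bm z_d$. Fix a simple graph on $\{1,\dots,d\}$ with maximum degree $k\ge1$. For each edge, let $h_{ij}=h_{ji}:\R\to\R$ satisfy $|h_{ij}'|\le1$ and $|h_{ij}''|\le1$. Let $\mH$ have the entries $h_{ij}(m^{-1/2}\ip{\bm z_i}{\bm z_j})$ on the edges and zeros elsewhere. Then
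\[
\E\norm{\mH-\E\mH}\le C\Big(\sqrt{k+\log d}+\frac{k+\log d}{\sqrt m}\Big).
\]
\end{thm}

For $m\ge k+\log d$, this is the order $\sqrt k+\sqrt{\log d}$ of a sparse matrix with independent Gaussian entries~\cite{BvH}. In the same regime,~\eqref{eq:pmt} leads to $\sqrt{k\log d}$.

\begin{proof}
Let $\mZ_{(i)}$ and $\bm x_{(i)}$ be the restrictions of $\mZ$ and of a vector $\bm x$ to the rows indexed by the neighbors of $i$. Let $\Omega_i$ be the set of moves in row $i$. A move $a\in\Omega_i$ changes an entry $Z_{il}$ by some $\delta\in[-2,2]$, and
\[
D_a\mH=\mathbf e_i\bm y_a^*+\bm y_a\mathbf e_i^*,
\]
where $\bm y_a$ is real and supported on the neighbors of $i$. By Taylor's theorem, its $j$th entry is within $2/m$ of $m^{-1/2}\delta\,h'_{ij}(m^{-1/2}\ip{\bm z_i}{\bm z_j})Z_{jl}$. Hence, for all $\bm x\in\C^d$,
\[
\int_{\Omega_i}|\ip{\bm y_a}{\bm x}|^2\dd a\le\Theta\,\norm{\bm x_{(i)}}^2,
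\quad\text{where}\quad\Theta:=\frac8m\Big(k+\max_i\norm{\mZ_{(i)}}^2\Big).
\]
Since $(D_a\mH)^2=\norm{\bm y_a}^2\mathbf e_i\mathbf e_i^*+\bm y_a\bm y_a^*$, it follows that $\mV\psdle k\Theta\,\Id$. Likewise, $\int|\tr[\mM D_a\mH]|^2\dd a\le\Theta\fnorm{\mM+\mM^{\mathsf T}}^2$, so $v^2\le2\Theta$.

Each $\norm{\mZ_{(i)}}$ exceeds $C(\sqrt m+\sqrt k+t)$ with probability at most $2\e^{-t^2}$; see~\cite[Thm.~4.4.5]{Ver}. A union bound gives $\E\Theta\le C(1+(k+\log d)/m)$. Apply~\eqref{eq:intro2} with $\mW=v^2\Id$.
\end{proof}

\section{Antisymmetric Kernels and Resampling Noise}

This section develops the estimate that drives all three theorems.

\subsection{The Noise Operator}\label{sec:noise}

Let $\E_j$ average over the $j$th coordinate, and define
\[
\Delta_j:=I-\E_j,\qquad N:=\sum\nolimits_j\Delta_j,\qquad T_u:=\prod\nolimits_j(\E_j+u\Delta_j)\quad\text{for $0\le u\le1$.}
\]
Write $T_u^{(j)}$ for the same product without the $j$th factor. These operators commute and are self-adjoint. We have $T_1=I$ and $T_0=\E$, and
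\[
NF=-\int D_aF\dd a,\qquad T_uT_t=T_{ut},\qquad u\,\partial_uT_u=NT_u,\qquad\Delta_jT_u=u\Delta_jT_u^{(j)}.
\]
To realize $T_u$, let $Z'$ be an independent copy of $Z$, and let $\xi_1,\dots,\xi_n$ be Bernoulli variables with mean $u$, independent of each other and of $(Z,Z')$. Given $z$, put $Y_j:=z_j$ if $\xi_j=1$ and $Y_j:=Z_j'$ otherwise. Then $T_uF(z)=\E'F(Y)$, where $\E'$ averages over $(\xi,Z')$.

A function on $\cZ$ is \emph{simple} if it depends on each coordinate only through a finite partition into sets of positive measure. The operators above preserve the finite-dimensional space of functions attached to given partitions.

Simple functions suffice for duality. Indeed, the conditional expectations of $\mX$ along a generating sequence of product partitions converge almost surely. By finite-dimensional duality and Fatou's lemma,
\begin{equation}\label{eq:dual}
\big(\E\norm{\mX}_q^r\big)^{1/r}\le\sup\Big\{\E\tr[\mrho(Z)\mX]:\ \mrho:\cZ\to\Sym\text{ simple},\ \big\|\norm{\mrho}_{q'}\big\|_{L^{r'}}\le1\Big\}.
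\end{equation}
The same bound holds for the positive part $\mX_+$ with the supremum restricted to positive-definite $\mrho$.

\subsection{Antisymmetric Kernels}

The \emph{reversal} $(z,(j,y))\mapsto(z^{(j,y)},(j,z_j))$ preserves the product measure on $\cZ\times\Omega$. An \emph{antisymmetric kernel} is an integrable function $(z,a)\mapsto\mA_a(z)\in\Sym$ that changes sign under reversal. The increments $D\mH$ are the main example. For a simple function $\mF:\cZ\to\Sym$, define
\begin{equation}\label{eq:pairing}
\cP(\mF,\mA):=\frac12\E\int\tr[D_a\mF(Z)\,\mA_a(Z)]\dd a=-\E\int\tr[\mF(Z)\,\mA_a(Z)]\dd a .
\end{equation}
Since $\cP(\mF,D\mH)=\E\tr[(N\mF)\mH]$, every simple $\mrho$ satisfies
\begin{equation}\label{eq:Lambda}
\E\tr[\mrho\mX]=\Lambda(D\mH),\quad\text{where}\quad\Lambda(\mA):=\int_0^1\cP(T_s\mrho,\mA)\,\frac{\mathrm ds}s .
\end{equation}
We say that a kernel $\mA$ has \emph{proxies} $(\mV,\mW)$ if, almost surely, the family $(\mA_a(Z))_a$ has variance at most $\mV=\mV(Z)$ and crossing bound $\mW=\mW(Z)$.

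\subsection{A Bound for Creation Operators}

The following deterministic lemma explains the definition of a crossing bound. Its proof is in Appendix~\ref{app:cross}.

\begin{lemma}[Creation Bound]\label{lem:creation}
Let $(\mA_a)$ have variance at most $\mV$ and crossing bound $\mW$. Let $(e_\iota)_{\iota\in\cI}$ be a finite orthonormal system in $L^2(\Omega;\R)$, and put $\mA_\iota:=\int e_\iota(a)\mA_a\dd a$. For all $d\times d$ matrices $(\mPsi_S)_{S\subset\cI}$ and each integer $m\ge0$,
\[
\sum_{|S|=m+1}\Big\|\sum_{\iota\in S}\mA_\iota\mPsi_{S\setminus\iota}\Big\|_{\mathrm F}^2\le2\sum_{|S|=m}\ip{\mPsi_S}{(\mV+m\mW)\mPsi_S}.
\]
\end{lemma}

\subsection{The Basic Estimate}

For $0<u<1$ and nonnegative functions $\Gamma_1,\dots,\Gamma_n$ on $\cZ$, define
\[
\alpha(u):=\frac2{(1+\sqrt u)\sqrt{1-u}},\qquad
Q_u[\Gamma]:=\frac2{1+\sqrt u}\Big(\sum_jT_u\Gamma_j\Big)^{1/2}+\frac5{4\sqrt u}\Big(\sum_jT_u^{(j)}\Gamma_j\Big)^{1/2}.
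\]

\begin{prop}[Basic Estimate]\label{prop:basic}
Let $\mA$ be an antisymmetric kernel with proxies $(\mV,\mW)$, let $\mpsi:\cZ\to\Sym$ be simple, and let $0<u<1$. Put $\mP:=T_u(\mpsi^2)$ and $\Gamma_j:=\int\fnorm{D_{(j,y)}\mpsi}^2\,\mu_j(\mathrm dy)$. Then
\[
\frac1u\cP(\mP,\mA)\le\sqrt2\,\E\Big[\alpha(u)\sqrt{\tr\mP}\sqrt{\tr[\mV\mP]}+Q_u[\Gamma]\sqrt{\tr[\mW\mP]}\Big].
\]
\end{prop}

\begin{proof}
\emph{Step 1: Expansion of the noise.}
Choose a real orthonormal basis $e_{j,0}=1,e_{j,1},e_{j,2},\dots$ for the functions in $L^2(\mu_j)$ that are constant on the cells of the $j$th partition. Extended by zero, these functions form a finite orthonormal system $(e_\iota)_{\iota\in\cI}$ in $L^2(\Omega)$. Let $\cI_0$ consist of the indices $(j,0)$, and define $\mA_\iota=\mA_\iota(z)$ as in Lemma~\ref{lem:creation}. The random variables
\[
\chi_{j,0}:=\frac{u-\xi_j}{\sqrt{u(1-u)}}\qquad\text{and}\qquad\chi_{j,l}:=\frac{1-\xi_j}{\sqrt{1-u}}\,e_{j,l}(Z_j')\quad(l\ge1)
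\]
are centered and orthonormal.

Fix $j$, and freeze $Y_i$ for $i\ne j$. As a function of its $j$th argument, $\mpsi=\bar\mpsi+\mdel(\cdot)$, where $\bar\mpsi$ is constant and $\mdel=\sum_{l\ge1}\mdel_l\,e_{j,l}$. By checking the cases $\xi_j=0$ and $\xi_j=1$, we find that $\mpsi(Y)=\mpsi_j+\sum_{l\ge0}\mpsi_{j,l}\,\chi_{j,l}$, where
\begin{equation}\label{eq:coeffs}
\mpsi_j=\bar\mpsi+u\,\mdel(z_j),\qquad\mpsi_{j,0}=-\sqrt{u(1-u)}\,\mdel(z_j),\qquad\mpsi_{j,l}=\sqrt{1-u}\,\mdel_l\quad(l\ge1).
\end{equation}
Expanding in every coordinate gives
\[
\mpsi(Y)=\sum\nolimits_{S\subset\cI}\mPsi_S(z)\prod\nolimits_{\iota\in S}\chi_\iota,
\]
where $\mPsi_S:=\bm0$ if $S$ contains two indices from the same coordinate. The remaining products are orthonormal. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum\nolimits_S\ip{\mPsi_S}{\mM\mPsi_S}=\tr[\mM\mP(z)]\quad\text{for every $\mM\in\Sym$.}
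\end{equation}
As a function of its $j$th argument, $\Gamma_j=\fnorm{\mdel(\cdot)}^2+\sum_{l\ge1}\fnorm{\mdel_l}^2$. Therefore,~\eqref{eq:coeffs} yields
\begin{equation}\label{eq:number}
\begin{aligned}
\sum\nolimits_S|S|\,\fnorm{\mPsi_S}^2&=\sum\nolimits_j\sum\nolimits_{l\ge0}\E'\fnorm{\mpsi_{j,l}}^2\le(1-u)\sum\nolimits_jT_u\Gamma_j(z),\\
\sum\nolimits_S|S\cap\cI_0|\,\fnorm{\mPsi_S}^2&=\sum\nolimits_j\E'\fnorm{\mpsi_{j,0}}^2\le u(1-u)\sum\nolimits_jT_u^{(j)}\Gamma_j(z).
\end{aligned}
\end{equation}

\emph{Step 2: An identity.}
Let $\beta(u):=u^{-1}+(1+\sqrt u)^{-2}$. We claim that, with everything evaluated at $z=Z$,
\begin{equation}\label{eq:identity}
\frac1u\cP(\mP,\mA)=\E\bigg[\alpha(u)\re\sum_S\sum_{\iota\in S}\ip{\mPsi_S}{\mA_\iota\mPsi_{S\setminus\iota}}-\beta(u)\sum_S\sum_{\iota\in S\cap\cI_0}\ip{\mPsi_S}{\mA_\iota\mPsi_S}\bigg].
\end{equation}
Antisymmetry gives $\E_j\mA_{j,0}=\bm0$. By~\eqref{eq:pairing}, the left-hand side is thus the sum over $j$ of
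\begin{equation}\label{eq:lhs}
-\E\tr\big[T_u^{(j)}(\mpsi^2)\,\mA_{j,0}\big].
\end{equation}
The matrices $\mA_\iota$ do not depend on the noise. By Parseval's identity, the right-hand side is the sum over $j$ of
\begin{equation}\label{eq:rhs}
\E\E'\Big[\alpha(u)\re\sum\nolimits_{l\ge0}\ip{\mpsi_{j,l}}{\mA_{j,l}\mpsi_j}-\beta(u)\ip{\mpsi_{j,0}}{\mA_{j,0}\mpsi_{j,0}}\Big].
\end{equation}

Fix $j$, and condition on $(Z_i,Z_i',\xi_i)$ for $i\ne j$. Write $x=Z_j$, let $y$ be an independent copy of $x$, and abbreviate $\mA(x,y):=\mA_{(j,y)}(Z)$. Put $\mB(x):=-\mA_{j,0}=-\E_y\mA(x,y)$. Then $\E\mB=\bm0$ and $\E_x\mA(x,y)=\mB(y)$. Define
\[
J_1:=\re\E\ip{\mdel(x)}{\mB(x)\bar\mpsi}\qquad\text{and}\qquad J_2:=\E\ip{\mdel(x)}{\mB(x)\mdel(x)}.
\]
The conditional value of~\eqref{eq:lhs} is $2J_1+J_2$. On the other side,~\eqref{eq:coeffs} gives
\begin{align*}
\re\E\ip{\mpsi_{j,0}}{\mA_{j,0}\mpsi_j}&=\sqrt{u(1-u)}\,(J_1+uJ_2),\\
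\re\E\sum\nolimits_{l\ge1}\ip{\mpsi_{j,l}}{\mA_{j,l}\mpsi_j}&=\sqrt{1-u}\,\re\E\ip{\mdel(y)}{\mA(x,y)(\bar\mpsi+u\,\mdel(x))}=\sqrt{1-u}\,J_1,\\
\E\ip{\mpsi_{j,0}}{\mA_{j,0}\mpsi_{j,0}}&=-u(1-u)J_2 .
\end{align*}
In the second line, $\re\ip{\mdel(y)}{\mA(x,y)\mdel(x)}$ has mean zero because it changes sign when $x$ and $y$ are exchanged. So the conditional value of~\eqref{eq:rhs} is
\[
2J_1+\Big(\frac{2u^{3/2}}{1+\sqrt u}+(1-u)+\frac{u(1-\sqrt u)}{1+\sqrt u}\Big)J_2=2J_1+J_2 .
\]
This proves~\eqref{eq:identity}.

\emph{Step 3: Bounds at a fixed point $z$.}
Put $n_m(\mM)^2:=\sum_{|S|=m}\ip{\mPsi_S}{\mM\mPsi_S}$. By Lemma~\ref{lem:creation} and Cauchy--Schwarz, the first double sum in~\eqref{eq:identity} has modulus at most
\[
\sqrt2\sum\nolimits_{m\ge0}n_{m+1}(\Id)\big(n_m(\mV)+\sqrt m\,n_m(\mW)\big).
\]
By Cauchy--Schwarz in $m$ and~\eqref{eq:parseval}, this is at most
\[
\sqrt2\sqrt{\tr\mP}\sqrt{\tr[\mV\mP]}+\sqrt2\Big(\sum\nolimits_S|S|\,\fnorm{\mPsi_S}^2\Big)^{1/2}\sqrt{\tr[\mW\mP]}.
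\]
Lemma~\ref{lem:cross}(c) shows that $(\sum_{\iota\in S\cap\cI_0}\mA_\iota)^2\psdle2|S\cap\cI_0|\,\mW$. Hence the second double sum has modulus at most
\[
\sqrt2\Big(\sum\nolimits_S|S\cap\cI_0|\,\fnorm{\mPsi_S}^2\Big)^{1/2}\sqrt{\tr[\mW\mP]}.
\]
Insert~\eqref{eq:number}, and use $\beta(u)\le5/(4u)$.
\end{proof}

\section{The Polynomial and Exponential Inequalities}\label{sec:poly}

Throughout this section, $q\ge2$ and $\kappa:=\e^{1/(2q)}$.

\subsection{Spectral Localization}

To pass from Proposition~\ref{prop:basic} to Schatten norms, we split the test function into pieces according to the size of its eigenvalues. The next lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}[Spectral Localization]\label{lem:local}
There are functions $f_\lambda:(0,\infty)\to(0,\infty)$, indexed by $\lambda\in\R$, such that all positive-definite $\mP,\mQ$ satisfy
\begin{gather}
\int f_\lambda(\mP)^2\dd\lambda=\mP,\qquad\int\e^\lambda f_\lambda(\mP)^2\dd\lambda=\kappa\mP^{q'},\qquad\int\e^{-\lambda}f_\lambda(\mP)^2\dd\lambda=\kappa\mP^{2-q'},\label{eq:loc1}\\
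\int\e^\lambda\fnorm{f_\lambda(\mQ)-f_\lambda(\mP)}^2\dd\lambda\le\kappa\,(1+1/q)\,\fnorm{\mQ^{q'/2}-\mP^{q'/2}}^2.\label{eq:loc2}
\end{gather}
In addition,
\begin{equation}\label{eq:loc3}
\fnorm{\mQ^{q'/2}-\mP^{q'/2}}^2\le(q-1)\tr\big[\mQ^{q'}-\mP^{q'}-q'\mP^{q'-1}(\mQ-\mP)\big].
\end{equation}
\end{lemma}

\subsection{The Evolution of the Test Function}\label{sec:evol}

Fix a simple positive-definite function $\mrho$, and define
\[
\mrho_t:=T_t\mrho,\qquad M_s:=T_s\tr\mrho^{q'},\qquad G_{t,j}:=\int\fnorm{D_{(j,y)}(\mrho_t^{q'/2})}^2\,\mu_j(\mathrm dy),\qquad G_t:=\sum\nolimits_jG_{t,j}.
\]
Abbreviate $Q_{u,t}:=Q_u[(G_{t,j})_j]$.

\begin{lemma}[Evolution Bounds]\label{lem:evol}
For $0<s<1$, we have the pointwise bound
\begin{equation}\label{eq:dissip}
\int_s^1T_{s/t}G_t\,\frac{\mathrm dt}t\le(q-1)M_s .
\end{equation}
Let $\mA$ be an antisymmetric kernel with proxies $(\mV,\mW)$. Whenever $s=ut$ with $u,t\in(0,1)$,
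\begin{equation}\label{eq:onestep}
\cP(T_s\mrho,\mA)\le\sqrt2\,\kappa\,u\,\E\Big[\alpha(u)M_s^{1-1/q}\norm{\mV^{1/2}}_q+\sqrt{1+1/q}\;Q_{u,t}\,M_s^{1/2-1/q}\norm{\mW^{1/2}}_q\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $m_t:=\tr\mrho_t^{q'}$, so that $t\,\partial_tm_t=q'\tr[\mrho_t^{q'-1}N\mrho_t]$. Apply~\eqref{eq:loc3} with $\mP=\mrho_t(z)$ and $\mQ=\mrho_t(z^a)$, and integrate over $a$ to get $G_t\le(q-1)(t\,\partial_tm_t-Nm_t)$. It follows that
\[
T_{s/t}G_t\le(q-1)\,t\,\partial_t(T_{s/t}m_t).
\]
Integration over $t\in[s,1]$ gives~\eqref{eq:dissip}, since $T_sm_1=M_s$ and $m_s\ge0$.

Next, apply Proposition~\ref{prop:basic} to $\mpsi=f_\lambda(\mrho_t)$, and denote the associated functions by $\mP_\lambda$ and $\Gamma_{\lambda,j}$. By~\eqref{eq:loc1}, we have $\int\mP_\lambda\dd\lambda=T_s\mrho$. Jensen's inequality gives $T_um_t\le M_s$. So~\eqref{eq:loc1} and~\eqref{eq:loc2} imply
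\[
\int\e^\lambda\tr\mP_\lambda\dd\lambda\le\kappa M_s\qquad\text{and}\qquad\int\e^\lambda\,\Gamma_{\lambda,j}\dd\lambda\le\kappa(1+1/q)G_{t,j}.
\]
Since $\norm{\mrho_t^{2-q'}}_{(q/2)'}=m_t^{1-2/q}$, the inequalities of H\"older and Jensen give
\[
\int\e^{-\lambda}\tr[\mV\mP_\lambda]\dd\lambda=\kappa\tr\big[\mV\,T_u(\mrho_t^{2-q'})\big]\le\kappa\,\norm{\mV^{1/2}}_q^2\,M_s^{1-2/q},
\]
and likewise for $\mW$. Integrate the conclusion of Proposition~\ref{prop:basic} over $\lambda$, and apply Cauchy--Schwarz with the weights $\e^{\pm\lambda}$ to each term. This proves~\eqref{eq:onestep}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

Let $q=2p$, and write $\sigma:=(\E\norm{\mV}_p^p)^{1/q}$ and $w:=(\E\norm{\mW}_p^p)^{1/q}$. Take a simple positive-definite $\mrho$ with $\E\tr\mrho^{q'}\le1$. Then $\E M_s\le1$. The operators $T_u$ and $T_u^{(j)}$ preserve expectations, so
\[
\norm{Q_{u,t}}_{L^2}\le\Big(\frac2{1+\sqrt u}+\frac5{4\sqrt u}\Big)(\E G_t)^{1/2}\le\frac94\Big(\frac{\E G_t}u\Big)^{1/2}.
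\]
Substitute $s=u^{1+\eps}$ in~\eqref{eq:Lambda}, use~\eqref{eq:onestep} with $t=u^\eps$, and apply H\"older's inequality:
\[
\E\tr[\mrho\mX]\le\sqrt2\,\kappa(1+\eps)\int_0^1\Big[\alpha(u)\,\sigma+\frac94\sqrt{1+1/q}\,\Big(\frac{\E G_{u^\eps}}u\Big)^{1/2}w\Big]\dd u .
\]
The substitution $u=\cos^2\phi$ shows that $\int_0^1\alpha(u)\dd u=2(\pi-2)$. Take expectations in~\eqref{eq:dissip} and let $s\downarrow0$ to see that $\int_0^1\E G_{u^\eps}\,\mathrm du/u\le(q-1)/\eps$. By Cauchy--Schwarz and the bound $(1+1/q)(q-1)\le2p$,
\[
\E\tr[\mrho\mX]\le\kappa(1+\eps)\Big[c_0\,\sigma+\frac92\sqrt{p/\eps}\;w\Big].
\]
By~\eqref{eq:dual}, the right-hand side bounds $(\E\tr\mX_+^q)^{1/q}$. The matrix $-\mX$ has the same proxies, so passing to $|\mX|$ costs a factor $2^{1/q}$. Finally, $2^{1/q}\kappa\le2^{1/p}$.\qed

\subsection{Proof of Theorem~\ref{thm:exp}}

For each integer $p\ge1$, the bound~\eqref{eq:intro1} and convexity give
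\[
\E\ntr\mX^{2p}\le2\big(8^{2p}\,\E\ntr\mV^p+24^{2p}p^p\,\E\ntr\mW^p\big).
\]
We have $\e^x-1-x\le2(\cosh x-1)$ and $p^p/(2p)!\le1/p!$. Since $\mX$ is centered,
\[
\E\ntr\e^{\theta\mX}\le1+\sum_{p\ge1}\frac{(16\theta)^{2p}}{(2p)!}\E\ntr\mV^p+\sum_{p\ge1}\frac{(48\theta)^{2p}}{p!}\E\ntr\mW^p .
\]
Use $1+x+y\le(1+x)(1+y)$ for $x,y\ge0$, and take logarithms.\qed

\section{The First Moment Inequality}\label{sec:first}

By duality, a first moment bound asks for a pointwise bound on the coefficient of $\norm{\mW^{1/2}}_q$ in~\eqref{eq:onestep}. The estimate~\eqref{eq:dissip} controls the first term of $Q_{u,t}$, but not the second when $u$ is small. We will show that the excess is small in a Sobolev norm, which allows us to cut away the region where it is large.

\subsection{The Exceptional Function}

For a real function $F$ on $\cZ$, define the norm $\norm{F}_*^2:=\E F^2+\frac12\E\int(D_aF)^2\dd a$. This norm does not increase when $F$ is replaced by $|F|$. Recall the linear functional $\Lambda$ from~\eqref{eq:Lambda}.

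\begin{lemma}[Pointwise Coefficients]\label{lem:g}
Let $q\ge2$, and let $\mrho$ be simple and positive definite with $\norm{\mrho}_{q'}\le1$ everywhere. There is a simple function $g\ge0$ with $\norm{g}_*\le C\sqrt q$ such that every antisymmetric kernel with proxies $(\mV,\mW)$ satisfies
\[
\Lambda(\mA)\le C\,\E\Big[\norm{\mV^{1/2}}_q+\sqrt{q+g}\;\norm{\mW^{1/2}}_q\Big].
\]
\end{lemma}

\begin{proof}
In the notation of Section~\ref{sec:evol}, we now have $M_s\le1$ and $G_{t,j}\le2$ everywhere. Define
\[
F_t:=\sum\nolimits_j\Delta_jG_{t,j}\qquad\text{and}\qquad h_{u,t}:=u^{-1}|T_uF_t|\cdot\mathbf 1\{u\le1/2\}.
\]
We have $\sum_jT_u^{(j)}G_{t,j}=T_uG_t+u^{-1}(1-u)T_uF_t$, and also $uT_u^{(j)}G_{t,j}\le T_uG_{t,j}$. Use the first relation for $u\le1/2$ and the second for $u>1/2$ to get $\sum_jT_u^{(j)}G_{t,j}\le2T_uG_t+h_{u,t}$. Therefore,
\begin{equation}\label{eq:uQ}
u\,Q_{u,t}\le4\sqrt u\,\Big(\sqrt{T_uG_t}+\sqrt{h_{u,t}}\Big).
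\end{equation}

For $U\subset\{1,\dots,n\}$, let $\Pi_U:=\prod_{j\in U}\Delta_j\prod_{j\notin U}\E_j$. These are orthogonal projections that sum to the identity, and $\Pi_UF_t=\sum_{j\in U}\Pi_UG_{t,j}$. Thus, for $u\le1/2$,
\begin{equation}\label{eq:hnorm}
\norm{h_{u,t}}_*^2\le\sum_{U\ne\emptyset}(1+|U|)\,u^{2|U|-2}\,|U|\sum_j\E(\Pi_UG_{t,j})^2\le2\sum_j\E G_{t,j}^2\le4\E G_t .
\end{equation}

For each $s\in(0,1)$, let $\pi_s$ be the probability measure on $(\sqrt s,1)$ with density $2/(t\log(1/s))$. On this interval, $u=s/t$ is at most $\sqrt s$. By~\eqref{eq:dissip},
\begin{equation}\label{eq:avg}
\int T_{s/t}G_t\;\pi_s(\mathrm dt)\le\frac{2q}{\log(1/s)}\quad\text{pointwise.}
\end{equation}
Define
\[
g:=\int_0^1s^{-3/4}\int h_{s/t,\,t}\;\pi_s(\mathrm dt)\dd s .
\]
The function $s^{-3/4}(\log(1/s))^{-1/2}$ is integrable on $(0,1)$. So Minkowski's inequality,~\eqref{eq:hnorm}, and the expectation of~\eqref{eq:avg} give $\norm{g}_*\le C\sqrt q$.

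Finally, average~\eqref{eq:onestep} over $t\sim\pi_s$, and integrate against $\mathrm ds/s$. The coefficient of $\norm{\mV^{1/2}}_q$ is bounded because $u\,\alpha(u)\le2\sqrt s\,(1-\sqrt s)^{-1/2}$. By~\eqref{eq:uQ}, \eqref{eq:avg}, and Cauchy--Schwarz, the coefficient of $\norm{\mW^{1/2}}_q$ is at most $C(\sqrt q+\sqrt g)$.
\end{proof}

\subsection{A One-Sided Bound for Error Terms}

To handle the errors created by truncation, we use a cruder estimate that charges each move to just one of its endpoints. It comes from the linearization of~\cite{IvHV}.

\begin{lemma}[One-Sided Linearization]\label{lem:lin}
Let $\mrho:\cZ\to\Sym$ be simple, and let $\mA$ be an antisymmetric kernel. Given a measurable $f:\cZ\to\R$, set $o_a:=\mathbf 1\{D_af<0\}+\frac12\mathbf 1\{D_af=0\}$. For $q\ge2$,
\begin{equation}\label{eq:lin}
\Lambda(\mA)\le2\sqrt q\int_0^1\E\bigg[\big(T_s\norm{\mrho}_{q'}^2\big)^{1/2}\Big(\int o_a^2\,\norm{\mA_a}_q^2\dd a\Big)^{1/2}\bigg]\frac{\mathrm ds}{\sqrt{s(1-s)}}.
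\end{equation}
If instead $1\le q\le2$, the kernel has variance $\mV$, and $\norm{\mrho}_{q'}\le1$ everywhere, then $\Lambda(\mA)\le(\pi/\sqrt2)\E\norm{\mV^{1/2}}_q$.
\end{lemma}

\begin{proof}
Let $\mB_a:=o_a\mA_a$. The weights $o_a$ of a move and of its reversal add up to one, so $\cP(\mF,\mA)=\E\int\tr[D_a\mF\,\mB_a]\dd a$. Fix $z$, use the noise of Section~\ref{sec:noise} with parameter $s$, and define the independent centered matrices
\[
\mzeta_j:=\frac{1-\xi_j}{1-s}\,\mB_{(j,Z_j')}(z)-\frac{\xi_j}s\int\mB_{(j,y)}(z)\,\mu_j(\mathrm dy).
\]
Since $D_{(j,y)}T_s=sD_{(j,y)}T_s^{(j)}$,
\[
\frac1s\int\tr[D_aT_s\mrho(z)\,\mB_a(z)]\dd a=\E'\tr\Big[\mrho(Y)\sum\nolimits_j\mzeta_j\Big].
\]
We have $\sum_j\E'\norm{\mzeta_j}_q^2\le(s(1-s))^{-1}\int\norm{\mB_a}_q^2\dd a$. So~\eqref{eq:lin} follows from H\"older's inequality and~\eqref{eq:type2}.

For the last claim, take $f$ constant. Then $\E'(\sum_j\mzeta_j)^2\psdle\mV/(2s(1-s))$. Since $x\mapsto x^{q/2}$ is concave and increasing, $\E'\norm{\sum_j\mzeta_j}_q\le(2s(1-s))^{-1/2}\norm{\mV^{1/2}}_q$. Integrate over $s$.
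\end{proof}

\subsection{Concentration of the Norm}

Return to the setup of Section~\ref{sec:setup}, and regard $\mX$ as a function on $\cZ$. For $q\ge1$, define
\[
f:=\norm{\mX}_q,\qquad\bar f:=\E f,\qquad\gamma:=\Big(\int(-D_af)_+^2\dd a\Big)^{1/2},\qquad w:=\norm{\mW^{1/2}}_q .
\]

\begin{lemma}[Deviations of the Norm]\label{lem:norm}
We have $\gamma\le\sqrt2\,w$ almost surely. For every $r\ge1$,
\[
\norm{(f-\bar f)_+}_{L^r}\le C\sqrt r\,\norm{w}_{L^r}.
\]
\end{lemma}

\begin{proof}
Fix $z$, and choose $\mM\in\Sym$ with $\norm{\mM}_{q'}\le1$ and $\tr[\mM\mX(z)]=f(z)$. Then $(-D_af)_+\le|\tr[\mM D_a\mH]|$. So $\gamma$ is at most the supremum of $\norm{\int c_aD_a\mH\dd a}_q$ over real unit vectors $c\in L^2(\Omega)$. By Lemma~\ref{lem:cross}(c), this is at most $\sqrt2\,w$.

For $1\le r\le2$, apply~\eqref{eq:lin} with $d=1$, Schatten exponent $2$, and the kernel $Df$. Since $r'\ge2$, we have $\norm{(T_s\rho^2)^{1/2}}_{L^{r'}}\le\norm{\rho}_{L^{r'}}$. Hence~\eqref{eq:dual} and~\eqref{eq:Lambda} give $\norm{f-\bar f}_{L^r}\le C\norm{\gamma}_{L^r}$. (Scalar inequalities of this type are well known; see~\cite{BG}.) For $r\ge2$, the result~\cite[Thm.~2]{BBLM} implies that every real function of independent variables satisfies $\norm{(f-\bar f)_+}_{L^r}\le\sqrt{3r}\,\norm{\gamma}_{L^r}$.
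\end{proof}

\subsection{Proof of Theorem~\ref{thm:first}}

Write $\sigma:=\norm{\mV^{1/2}}_q$. In view of Lemma~\ref{lem:norm}, it is enough to show that
\begin{equation}\label{eq:goal}
\bar f\le C\big(\E\sigma+\sqrt q\,\E w\big).
\end{equation}
For $q\le2$, this follows from~\eqref{eq:dual}, \eqref{eq:Lambda}, and the last claim of Lemma~\ref{lem:lin}. So assume that $q\ge2$ and $\bar f>0$. Fix $\mrho$ and $g$ as in Lemma~\ref{lem:g}. For a constant $L\ge1$ to be chosen, define
\[
\eta_1:=\min\{1,\bar f/f\},\qquad\eta_2:=\big(1-g/(Lq)\big)_+,\qquad\widetilde\mX:=\eta_1\eta_2\mX .
\]
By Lemmas~\ref{lem:g} and~\ref{lem:norm},
\[
\E\norm{\mX-\widetilde\mX}_q\le\E(f-\bar f)_++\frac{\bar f\,\E g}{Lq}\le C\E w+\frac{C\bar f}L .
\]
Apply~\eqref{eq:Lambda} to $\widetilde\mX$, and use $\E\mX=\bm0$, to obtain
\begin{equation}\label{eq:trunc}
\E\tr[\mrho\mX]\le\Lambda(D\widetilde\mX)+2\E\norm{\mX-\widetilde\mX}_q\le\Lambda(D\widetilde\mX)+C\E w+\frac{C\bar f}L .
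\end{equation}

We now compute the increments of $\widetilde\mX$. Let primes denote values at $z^a$. For a scalar function $\eta$ and a matrix function $\mF$,
\[
D_a(\eta\mF)=\min\{\eta,\eta'\}\,D_a\mF+(D_a\eta)\,\mF^\sharp,
\]
where $\mF^\sharp$ is the value of $\mF$ at the endpoint where $\eta$ is larger. For $\eta=\eta_1$ and $\mF=\mX$, the last term has Schatten $q$-norm at most $|D_af|$. Indeed, if $f'\le f$, then $(\eta_1'-\eta_1)f'\le\eta_1f-\eta_1f'\le f-f'$, and the other case is symmetric. For $\eta=\eta_2$ and $\mF=\eta_1\mX$, the last term has norm at most $\bar f\,|D_a\eta_2|$. Consequently,
\[
D_a\widetilde\mX=\theta_aD_a\mH+\mR_a,\qquad\theta_a:=\min\{\eta_1,\eta_1'\}\min\{\eta_2,\eta_2'\},\qquad\norm{\mR_a}_q\le|D_af|+\frac{\bar f\,|D_ag|}{Lq}.
\]
The factor $\theta$ is invariant under reversal, so both $\theta D\mH$ and $\mR$ are antisymmetric kernels.

By Lemma~\ref{lem:cross}(d), the first kernel has proxies $(\mV,\eta_2^2\mW)$. Since $g\le Lq$ wherever $\eta_2>0$, Lemma~\ref{lem:g} gives
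\[
\Lambda(\theta D\mH)\le C\big(\E\sigma+\sqrt{Lq}\,\E w\big).
\]
For the second kernel,~\eqref{eq:lin} and Lemma~\ref{lem:norm} give
\[
\Lambda(\mR)\le2\pi\sqrt q\,\Big(\E\gamma+\frac{\sqrt2\,\bar f\,\norm{g}_*}{Lq}\Big)\le C\sqrt q\,\E w+\frac{C\bar f}L .
\]
Insert both bounds into~\eqref{eq:trunc}. Taking the supremum over $\mrho$ bounds $\E\norm{\mX_+}_q$, and the same bound holds for $-\mX$. Therefore,
\[
\bar f\le C\big(\E\sigma+\sqrt{Lq}\,\E w\big)+C\bar f/L .
\]
The constant $C$ does not depend on $L$, and $\bar f$ is finite. Choose $L=\max\{1,2C\}$ to reach~\eqref{eq:goal}.\qed

\section{Complements}

\subsection{Optimality of the Two Terms and of the Range}

Let $k\ge2$ divide $d$. Let $\mX$ be symmetric and block diagonal, with blocks of size $k$ and zeros on the diagonal. Within the blocks, let the entries above the diagonal be independent sums of $m$ random signs, divided by $\sqrt m$. With the signs as the independent variables, $\mV=(k-1)\Id$ and $v^2=2$.

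As $m\to\infty$, the entries become Gaussian. The spectral norm dominates each row norm and each entry, and $\tr\mX^{2p}\ge\sum_i((\mX^2)_{ii})^p$. So, in the limit,
\[
\E\norm{\mX}\ge C^{-1}\big(\sqrt k+\sqrt{\log d}\big)\qquad\text{and}\qquad\big(\E\ntr\mX^{2p}\big)^{1/(2p)}\ge C^{-1}\big(\sqrt k+\sqrt p\big).
\]
Thus~\eqref{eq:intro1} and~\eqref{eq:intro2} are attained up to constants, whatever the ratio between the two proxies.

Moments of order $r<1$ cannot be used. The majority of an odd number $n$ of signs has $|X|=1$, while $V\le n$ vanishes outside an event of probability $O(n^{-1/2})$. Hence $\E V^{r/2}\to0$.

\subsection{The Leading Constant Is Not Two}

Let $c_\star$ be the infimum of the numbers $c$ for which there is a $K<\infty$ such that
\[
\E\norm{\mX}\le c\,\sigma+Kw\sqrt{\log(4d)}
\]
under the hypotheses of Corollary~\ref{cor:bdd}. For Gaussian series and independent sums, the sharp leading term in terms of $\sigma$ is $2\sigma$, the edge of the semicircle law~\cite{BBvH,BrvH}. Nonlinear functions can exceed it.

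\begin{prop}[The Leading Constant]
We have $\sqrt{21/5}\le c_\star\le2\sqrt2\,(\pi-2)$. The lower bound persists if $w$ is required to dominate $v$ and $\sqrt{\log(4d)}$ is replaced by any fixed power of $\log(4d)$.
\end{prop}

\begin{proof}
For the upper bound, take $p=\eps^{-1}\log(4d)$ in Theorem~\ref{thm:poly}, with $\eps$ small.

For the lower bound, index the coordinates of $\C^d$ by the vertices of the rooted $k$-ary tree of depth $h$. Attach an independent random sign $Z_x$ to each vertex $x$ other than the root $o$, and write $\hat x$ for its parent. With $\tau:=1/10$, define
\[
\mB_x:=k^{-1/2}Z_x\,\mathbf e_x\mathbf e_{\hat x}^*,\qquad\mS:=\sum\nolimits_x\mB_x,\qquad\mH:=\mS+\mS^*+\tau\big(\mS^2+(\mS^*)^2-\mS\mS^*\big).
\]
The matrix $\mS^*\mS=\sum_x\mB_x^*\mB_x$ is the projection onto the vertices that are not leaves. The vectors $\mS^i\mathbf e_o$ for $0\le i\le h$ are orthonormal, and $\mS$ acts on them as a shift. Test $\mH$ on their sum, and note that $\norm{\E\mH}\le1/k$. For every choice of signs,
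\[
\norm{\mX}\ge\frac{(2+\tau)h-2\tau}{h+1}-\frac1k .
\]

The part of $\mH$ that is odd in $Z_x$ is
\[
\mA_x=\mF_x+\mF_x^*+2\tau\mB_x\mB_x^*,\quad\text{where}\quad\mF_x:=\mB_x\mQ+\tau\mS\mB_x\quad\text{and}\quad\mQ:=\Id+\tau(\mS-\mS^*).
\]
So $\mV=\sum_x\mA_x^2$. Since $\mS$ has zero diagonal, $\mB_x^*\mS\mB_x=\bm0$. Since $\mS-\mS^*$ is skew-Hermitian with norm at most $2$,
\[
\sum\nolimits_x\mF_x^*\mF_x\psdle\mQ^*\mQ+\tau^2\Id\psdle(1+5\tau^2)\Id .
\]
For every $\mM$, the matrix $\sum_x\mB_x\mM\mB_x^*$ is diagonal with norm at most $\norm{\mM}/k$. Hence $\sum_x\mF_x\mF_x^*$ and $\sum_x(\mB_x\mB_x^*)^2$ have norm at most $C/k$. The triangle inequality for block columns gives
\[
\norm{\mV}^{1/2}\le\sqrt{1+5\tau^2}+Ck^{-1/2}.
\]
For each complex unit vector $(c_x)$, we have $\fnorm{\sum_xc_x\mB_x}=k^{-1/2}$ and $\fnorm{\sum_xc_x\mB_x\mB_x^*}=k^{-1}$. Therefore $v\le Ck^{-1/2}$, whereas $\log d\le(h+1)\log k$.

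Let $k\to\infty$ and then $h\to\infty$. We conclude that $c_\star\ge(2+\tau)/\sqrt{1+5\tau^2}=\sqrt{21/5}$.
\end{proof}

The exact value of $c_\star$ remains open.

\appendix

\section{Crossing Bounds}\label{app:cross}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
For (a), integrate the bound $|\ip{\mA_a\vphi_b}{\mA_b\vphi_a}|\le\frac12\norm{\mA_a\vphi_b}^2+\frac12\norm{\mA_b\vphi_a}^2$.

For (b), let $\mM_l:=\int\varphi_a(l)\mA_a\dd a$, where $\varphi_a(l)$ is the $l$th entry of $\vphi_a$. By duality, $\fnorm{\mM_l}^2\le2v^2\int|\varphi_a(l)|^2\dd a$. Since each $\mA_a$ is Hermitian,
\[
\iint\ip{\mA_a\vphi_b}{\mA_b\vphi_a}\dd a\dd b=\sum_{i,k,l}(\mM_l)_{ki}\,\overline{(\mM_k)_{li}}\le\sum_l\fnorm{\mM_l}^2\le2v^2\int\norm{\vphi_a}^2\dd a .
\]

For (c), take $\vphi_a=c_a\bm x$ in~\eqref{eq:cross} with $\bm x\in\C^d$. For (d), apply~\eqref{eq:cross} to $\theta_a\vphi_a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:creation}]
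Bessel's inequality gives $\sum_\iota\mA_\iota^2\psdle2\mV$. For any matrices $\mPhi_\iota$, apply~\eqref{eq:cross} to each column of $\sum_\iota e_\iota(a)\mPhi_\iota$ to get
\begin{equation}\label{eq:cross-basis}
\sum\nolimits_{\iota,\nu}\ip{\mA_\iota\mPhi_\nu}{\mA_\nu\mPhi_\iota}\le2\sum\nolimits_\iota\ip{\mPhi_\iota}{\mW\mPhi_\iota}.
\end{equation}
Expanding the square, we can write the left-hand side of the lemma as
\[
\sum_{|S|=m}\ \sum_{\iota\notin S}\fnorm{\mA_\iota\mPsi_S}^2+\sum_{|U|=m-1}\ \sum_{\substack{\iota,\nu\notin U\\\iota\ne\nu}}\ip{\mA_\iota\mPsi_{U\cup\nu}}{\mA_\nu\mPsi_{U\cup\iota}}.
\]
The first sum is at most $2\sum_{|S|=m}\ip{\mPsi_S}{\mV\mPsi_S}$. In the second, add the nonnegative terms with $\iota=\nu$, and apply~\eqref{eq:cross-basis} for each $U$. Every set of size $m$ arises as $U\cup\iota$ in exactly $m$ ways, so the result is at most $2m\sum_{|S|=m}\ip{\mPsi_S}{\mW\mPsi_S}$.
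\end{proof}

\section{The Spectral Localization Lemma}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\phi$ be the centered normal density with variance $1/q$, and define
\[
f_\lambda(x):=\big(x\,\phi(\lambda-(q'-1)\log x)\big)^{1/2}.
\]
The identities~\eqref{eq:loc1} are Gaussian integrals. By~\eqref{eq:klein}, it suffices to prove~\eqref{eq:loc2} and~\eqref{eq:loc3} for numbers $x,y>0$ in place of $\mP,\mQ$. Put $a:=x^{q'/2}$ and $b:=y^{q'/2}$. Completing the square and using $(q'-1)/q'=1/q$, we find
\[
\int\e^\lambda f_\lambda(x)f_\lambda(y)\dd\lambda=\kappa\,ab\,\exp\Big(-\frac{\log^2(a/b)}{2q}\Big).
\]
Therefore,
\[
\int\e^\lambda\big(f_\lambda(x)-f_\lambda(y)\big)^2\dd\lambda\le\kappa\Big[(a-b)^2+\frac{ab\log^2(a/b)}q\Big]\le\kappa\,(1+1/q)(a-b)^2,
\]
because the geometric mean is at most the logarithmic mean. This is~\eqref{eq:loc2}.

The scalar form of~\eqref{eq:loc3} is a known refinement of Young's inequality~\cite{KM}. After rearrangement, it reads
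\[
x^{q'-1}y\le(1-2/q)\,y^{q'}+(2/q)\,(xy)^{q'/2},
\]
which is the weighted inequality between the geometric and arithmetic means.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} K.~Ball, E.~A.~Carlen, and E.~H.~Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115, 1994.

\bibitem{BBvH} A.~S.~Bandeira, M.~T.~Boedihardjo, and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.

\bibitem{BKNPW} A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982, 2026.

\bibitem{BLNvH} A.~S.~Bandeira, K.~Lucca, P.~Nizi\'c-Nikolac, and R.~van Handel. Matrix chaos inequalities and chaos of combinatorial type. In \emph{Proc. STOC}, 2025.

\bibitem{BvH} A.~S.~Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44, 2016.

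\bibitem{BG} S.~G.~Bobkov and F.~G\"otze. Discrete isoperimetric and Poincar\'e-type inequalities. \emph{Probab. Theory Related Fields} 114, 1999.

\bibitem{BBLM} S.~Boucheron, O.~Bousquet, G.~Lugosi, and P.~Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 2005.

\bibitem{BrvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.

\bibitem{FM} Z.~Fan and A.~Montanari. The spectral norm of random inner-product kernel matrices. \emph{Probab. Theory Related Fields} 173, 2019.

\bibitem{GJXZ} L.~Gao, M.~Junge, Z.~Xu, and H.~Zhang. Noncommutative $L_p$-Poincar\'e inequalities. arXiv:2610.25277, 2026.

\bibitem{HT} D.~Huang and J.~A.~Tropp. Nonlinear matrix concentration via semigroup methods. \emph{Electron. J. Probab.} 26, 2021.

\bibitem{IvHV} P.~Ivanisvili, R.~van Handel, and A.~Volberg. Rademacher type and Enflo type coincide. \emph{Ann. of Math.} 192, 2020.

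\bibitem{KM} F.~Kittaneh and Y.~Manasrah. Improved Young and Heinz inequalities for matrices. \emph{J. Math. Anal. Appl.} 361, 2010.

\bibitem{PMT} D.~Paulin, L.~Mackey, and J.~A.~Tropp. Efron--Stein inequalities for random matrices. \emph{Ann. Probab.} 44, 2016. Numbering follows the arXiv version of August 2014.

\bibitem{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{Tro18} J.~A.~Tropp. Second-order matrix concentration inequalities. \emph{Appl. Comput. Harmon. Anal.} 44, 2018.

\bibitem{Tro26} J.~A.~Tropp. Applied random matrix theory. arXiv:2604.27119, 2026.

\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
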